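\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Solving the slow quench dynamics of the bound states in a quantum walk with a boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological bound state cannot follow a slow quench through the point where its gap closes. We determine what happens instead for the split-step quantum walk (QW) on the phonon ladder of a trapped ion. We solve in closed form the Landau-Zener problem of the boundary mode, in which all momenta are coupled, and prove that this solution governs every smooth $N$-step quench that crosses the transition at a nonzero rate. The bound state is emitted into the bulk with a universal momentum density proportional to $k\sqrt{p_k(1-p_k)}$, where $p_k$ is the bulk Landau-Zener probability, and it acquires one half of the Stokes phase. If the quench returns to the topological phase, the state is recaptured with a probability that oscillates with $N$ and decays only as $(\ln N)^{-3}$. If only the other quasienergy gap closes, the loss is generically of order $N^{-2}$ rather than exponentially small.
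\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional topological phase binds a mid-gap state at its boundary \cite{jackiw,ssh,hasan}. This state is stable while the gap is open. At a phase transition its localization length diverges, and no sweep is slow enough for it to follow.

In the bulk, such a sweep is well understood, because each momentum undergoes its own Landau-Zener (LZ) transition \cite{zener,dziarmaga}. A boundary couples the momenta, and much less is known. Bermudez \emph{et al.} found anomalous defect production for edge states \cite{bermudez1}, and showed that a Majorana edge state merges into the two bands with equal weights \cite{bermudez2}. Lee, Han and Choi treated the Dirac equation with a linearly swept mass on a finite wire, using a multilevel adiabatic-impulse approximation \cite{lee}. The half-line version arises when an electron slides off the end of a Fermi arc, where it was estimated perturbatively \cite{potter}. Other work concerns two-dimensional edges \cite{liou,choi} and sudden quenches \cite{rajak,sacramento}. For potential wells and quantum dots, a level that only touches the continuum is recaptured with a finite probability \cite{sokolovski,azizi}, while for a level that enters it this probability vanishes in the adiabatic limit \cite{sokolovski,cornean}. To our knowledge, neither the wave emitted by a topological bound state nor its recapture probability has been found in closed form.

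The QW is a convenient setting for these questions. It supports bound states at quasienergies $0$ and $\pi$ \cite{kitagawa,asboth,obuse}, which have been observed \cite{kitagawa2,zhou}, and its parameters can be changed at every step.

Zhang \emph{et al.} proposed to run the QW on the Fock states of a trapped ion, with the phonon vacuum as the boundary \cite{zhang}. Their simulations indicate that a bound state survives a quench only if the initial and final phases support the same type of bound state. For one finite-rate quench they fitted the loss to an exponential LZ law. Here, we derive the outcome of a slow quench analytically. It is decided by the number of times the path closes the bound state's own gap. The results for zero, one and two closings are Eqs.~\eqref{res0}, \eqref{res1} and \eqref{res2}. The last two rest on an exact solution of the half-line LZ problem, Eq.~\eqref{exact}.

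Section~\ref{s2} recalls the walk and its spectrum, and Sec.~\ref{s3} defines the quench. In Sec.~\ref{s4} we solve the LZ problem with a boundary. In Sec.~\ref{s5} we apply the solution to the walk, with error bounds. Section~\ref{s6} concludes.

\section{Quantum Walk Background}\label{s2}

The walker has a spin and a phonon number $n\ge0$. We use the walk of Ref.~\cite{zhang} in its chiral time frame, $U=R(\theta_1/2)WR(\theta_1/2)$, where $R(\theta)=e^{-i\sigma_y\theta/2}$ and
\begin{align}
W|0,\downarrow\rangle&=|0,\uparrow\rangle,\nonumber\\
W|n,\uparrow\rangle&=\sin\tfrac{\theta_2}{2}|n,\downarrow\rangle-\cos\tfrac{\theta_2}{2}|n+1,\uparrow\rangle,\\
W|n+1,\downarrow\rangle&=-\cos\tfrac{\theta_2}{2}|n,\downarrow\rangle-\sin\tfrac{\theta_2}{2}|n+1,\uparrow\rangle.\nonumber
\end{align}
We take $-\pi<\theta_{1,2}<\pi$, which contains all four phases. The opposite sign of the boundary term is obtained by conjugating with $\sigma_z$ and reversing both angles.

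A chiral walk is a product of two reflections, which gives its spectrum in a standard way \cite{szegedy,suzuki}. Put $\alpha=(\pi+\theta_1)/4$ and $\beta=(\pi+\theta_2)/4$. Then $\sigma_xW=1-2\sum_n|d_n\rangle\langle d_n|$, with $|d_n\rangle=\cos\beta|n,\uparrow\rangle+\sin\beta|n+1,\downarrow\rangle$. In the basis $|n,\pm\rangle=(-1)^n(|n,\uparrow\rangle\pm|n,\downarrow\rangle)/\sqrt2$, the identity $R(\theta)\sigma_x=\sigma_xR(-\theta)$ gives
\begin{equation}
U=\sigma_x(1-2GG^\dagger),\qquad
G=\begin{pmatrix}G_+\\G_-\end{pmatrix}=\begin{pmatrix}a_0-a_1S\\ b_0+b_1S\end{pmatrix},\qquad G^\dagger G=1 .\label{U}
\end{equation}
Here $S|n\rangle=|n+1\rangle$, $\sigma_x=\pm1$ on the two components, and
\[
a_0=\cos\alpha\cos\beta,\quad a_1=\sin\alpha\sin\beta,\quad b_0=\sin\alpha\cos\beta,\quad b_1=\cos\alpha\sin\beta
\]
are positive. Define the mass and the velocity by
\begin{equation}
m=\tfrac12(\theta_1+\theta_2),\qquad c^2=\cos\tfrac{\theta_1}{2}\cos\tfrac{\theta_2}{2}.
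\end{equation}
Then $a_1-a_0=\sin(m/2)$, $b_0+b_1=\cos(m/2)$ and $4a_0a_1=c^2$.

The waves $u_k(n)=\sqrt{2/\pi}\sin k(n+1)$, $0<k<\pi$, diagonalize $G_+^\dagger G_+$, with eigenvalues
\begin{equation}
\sin^2(E_k/2)=\sin^2(m/2)+c^2\sin^2(k/2),\qquad 0<E_k<\pi.\label{disp}
\end{equation}
Normalizing $G_\pm u_k$ gives an orthonormal family in each spin sector,
\begin{equation}
e_k^\pm(n)=\sqrt{2/\pi}\,\sin[k(n+1)+\delta_\pm],\qquad
\delta_+=\arg(a_0-a_1e^{-ik}),\quad \delta_-=\arg(b_0+b_1e^{-ik}).\label{waves}
\end{equation}
By Eq.~\eqref{U}, $U$ rotates the pair $(e_k^+,e_k^-)$ through the angle $E_k$. The matrix $U$ is real, and we only need real states $\psi$. Their bulk part is described by
\begin{equation}
w(k)=\langle e_k^+|\psi\rangle-i\langle e_k^-|\psi\rangle .
\end{equation}
One step multiplies $w$ by $e^{-iE_k}$, and each of the bands $\pm E_k$ holds the probability density $|w|^2/2$.

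The rest of the Hilbert space consists of the kernels of $G_\pm^\dagger$. The kernel of $G_+^\dagger$ is nonzero exactly when $m>0$, and is spanned by the $0$-energy bound state
\begin{equation}
\chi=\sqrt{1-z^2}\sum_{n\ge0}z^n|n,+\rangle,\qquad z=a_0/a_1 .\label{chi}
\end{equation}
The kernel of $G_-^\dagger$ gives a $\pi$-energy bound state when $\theta_2>\theta_1$. The map $|n,\pm\rangle\to(-1)^n|n,\mp\rangle$ takes $U(\theta_1,\theta_2)$ to $-U(-\theta_1,\theta_2)$. All results below therefore hold for the $\pi$-energy state as well, after $\theta_1\to-\theta_1$.

\section{Quench Protocol}\label{s3}

Let $(\theta_1(s),\theta_2(s))$, $0\le s\le1$, be a smooth path with $m(0)>0$. Step $t$ applies $U_t=U(s=t/N)$, so that
\begin{equation}
\psi_t=U_t\cdots U_1\chi(0),\qquad P_{\rm b}=|\langle\chi(1)|\psi_N\rangle|^2 .
\end{equation}
The survival probability $P_{\rm b}$ is defined when $m(1)>0$. The pulse sequence of Ref.~\cite{zhang} implements this protocol, since only the rotation angles change from step to step.

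The continuous spectrum is absolutely continuous, so at fixed angles the bulk part of any state leaves the boundary. A waiting period before the quench thus isolates the bound states. After a waiting period at the end, the population of $n=0,1$ with $\sigma_x=+1$ tends to $(1-z^4)P_{\rm b}$, with $z$ at its final value.

For a sudden quench, Eq.~\eqref{chi} gives at once
\begin{equation}
P_{\rm b}=\frac{(1-z_i^2)(1-z_f^2)}{(1-z_iz_f)^2},\label{sudden}
\end{equation}
and the overlap with the $\pi$-energy state is zero. This accounts for the selection rule of Ref.~\cite{zhang}. For slow quenches we compare $\psi_t$ with trial states $\phi_t$. Unitarity gives
\begin{equation}
\|\psi_t-\phi_t\|\le\|\psi_{t_0}-\phi_{t_0}\|+\sum_{t_0<t'\le t}\|U_{t'}\phi_{t'-1}-\phi_{t'}\|,\label{tele}
\end{equation}
and we call the terms of the sum residuals. Constants denoted by $C$, or implied by $O(\cdot)$, may depend on the path but not on $N$.

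\section{Boundary and Landau-Zener Transition}\label{s4}

As shown in Sec.~\ref{s5}, near a simple zero of $m$ the two spin components obey, in scaled variables,
\begin{equation}
\partial_\tau A=-(\tau+\partial_x)B,\qquad \partial_\tau B=(\tau-\partial_x)A,\qquad B(\tau,0)=0,\qquad x\ge0 .\label{dirac}
\end{equation}
The generator is skew-adjoint and depends on $\tau$ through a bounded term, so the propagator $\mathcal U$ is real and unitary. For $\tau<0$ there is a zero mode, $A=\sqrt{2|\tau|}\,e^{-|\tau|x}$, $B=0$. We seek the solution $\Psi=(A,B)$ that approaches it in norm as $\tau\to-\infty$. By unitarity there is at most one.

\subsection{Solution before the transition}

For $\tau<0$, put $X=|\tau|x$ and insert the series
\begin{equation}
A=\sum_{j\ge0}|\tau|^{1/2-4j}A_j(X),\qquad B=\sum_{j\ge0}|\tau|^{-3/2-4j}B_j(X),\qquad A_0=\sqrt2\,e^{-X}.\label{series}
\end{equation}
Equation~\eqref{dirac} becomes
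\[
(\partial_X-1)B_j=(X\partial_X+\tfrac12-4j)A_j,\qquad(\partial_X+1)A_{j+1}=(X\partial_X-\tfrac32-4j)B_j,
\]
which is solved by polynomials times $e^{-X}$. The function $B_0=Xe^{-X}/\sqrt2$ vanishes at the boundary. For $j\ge1$, adding $\lambda e^{-X}$ to $A_j$ shifts $B_j(0)$ by $2j\lambda$, so we can impose $B_j(0)=0$.

Fix a smooth step $\zeta(\tau)$, equal to $0$ for $\tau\le-2$ and to $1$ for $\tau\ge-1$. Let $\Psi_M$ be the series truncated at $j=M$ and multiplied by $1-\zeta$. Its residual $\mathcal R_M$ in Eq.~\eqref{dirac} has norm $O(|\tau|^{-4M-3})$, and
\begin{equation}
\Psi=\Psi_M-\int_0^\infty\mathcal U(\tau,\tau-\sigma)\mathcal R_M(\tau-\sigma)\,d\sigma
\end{equation}
is the required solution.

A shift of $\tau$ adds to the generator a constant multiple of a matrix of norm one. The Dyson series therefore gives $\|\partial_\tau^j\mathcal U(\tau,\tau-\sigma)\|\le\sigma^j$. For $j\le4M+1$, the $j$th derivative of the integral is then $O(|\tau|^{j-4M-2})$ as $\tau\to-\infty$ and $O(\tau^j)$ as $\tau\to+\infty$. The order $M$ is arbitrary, derivatives in $x$ follow from Eq.~\eqref{dirac}, and boundary values follow from $|F(0)|^2\le2\|F\|\|F'\|$. Hence the series \eqref{series} is asymptotic to $\Psi$ and may be differentiated term by term. With $g(\tau)=A(\tau,0)$, we have for all $\tau$
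\begin{equation}
\|\partial_\tau^j\partial_x^l\Psi\|\le C_{jl}(1+|\tau|)^{j+l},\qquad |g|\le C(1+|\tau|)^{1/2},\label{sob}
\end{equation}
and as $\tau\to-\infty$
\begin{equation}
\|\partial_\tau^j\Psi\|=O(|\tau|^{-j}),\qquad g=\sqrt{2|\tau|}+O(|\tau|^{-7/2}).\label{past}
\end{equation}
We call $F$ a \emph{symbol} of order $d$ if $F^{(j)}=O(|\tau|^{d-j})$ for all $j$. In particular, $g$ is a symbol of order $1/2$ at $-\infty$.

\subsection{Difference equation for the boundary value}

We pair $\Psi$ with exact bulk solutions, as in the global relation of Fokas \cite{fokas}. This will turn the boundary condition into a difference equation. Equations of that kind also arise in wedge diffraction \cite{malyuzhinets} and in the ionization of a driven delta well \cite{costin}.

The bulk solutions are built from the parabolic cylinder functions
\begin{equation}
f_\mu(\tau)=\int_0^{\infty e^{i\pi/4}}\xi^{\mu-1}e^{i(\tau^2/2+\tau\xi+\xi^2/4)}d\xi
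=\Gamma(\mu)(\sqrt2e^{i\pi/4})^{\mu}D_{-\mu}(\sqrt2e^{-i\pi/4}\tau).\label{f}
\end{equation}
The integral converges for ${\rm Re}\,\mu>0$, and the last expression continues it to imaginary $\mu\ne0$. Differentiation and integration by parts give ladder relations like those of Landau levels,
\begin{equation}
(\partial_\tau-i\tau)f_\mu=if_{\mu+1},\qquad(\partial_\tau+i\tau)f_{\mu+1}=-2\mu f_\mu .\label{ladder}
\end{equation}
We use two standard facts \cite{dlmf}, both locally uniform in $\mu$. As $\tau\to-\infty$, $f_\mu$ is a sum of $e^{\pm i\tau^2/2}$ times symbols. As $\tau\to+\infty$,
\begin{equation}
f_\mu=\Gamma(\mu)e^{i\pi\mu/2}\tau^{-\mu}e^{i\tau^2/2}[1+O(\tau^{-2})].\label{fas}
\end{equation}

Let $Y=A-iB$. Then $\partial_\tau Y=-i\tau Y+i\partial_x\bar Y$, and $Y=\bar Y=g$ at $x=0$. For $\kappa^2=-2i\mu$, define
\begin{equation}
Q(\tau)=\int_0^\infty e^{-\kappa x}\left(\kappa f_\mu Y+f_{\mu+1}\bar Y\right)dx,\qquad
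J(\mu,\tau)=\int_{-\infty}^\tau gf_\mu\,d\tau' .
\end{equation}
The oscillatory integral $J$ is defined by inserting $\zeta(\eta\tau')$ and letting $\eta\to0^+$. By Eq.~\eqref{ladder}, all terms in $\partial_\tau Q$ cancel except those at $x=0$, which leaves $\partial_\tau Q=ig(f_{\mu+1}-\kappa f_\mu)$.

By Eq.~\eqref{past}, $Q$ is also a sum of $e^{\pm i\tau^2/2}$ times symbols at $-\infty$. Repeated integration by parts then gives $\int\eta\zeta'(\eta\tau)Q\,d\tau\to0$, so the lower limit contributes nothing:
\begin{equation}
Q(\tau)=i\left[J(\mu+1,\tau)-\kappa J(\mu,\tau)\right].\label{global}
\end{equation}
This holds for ${\rm Re}\,\kappa>0$. By Plancherel's theorem it also holds for $\kappa=\pm iq$, after integration against a test function supported in $q>0$.

Take ${\rm Re}\,\mu>0$ and $\kappa=e^{-i\pi/4}\sqrt{2\mu}$, which has a positive real part. Since $\|Y\|=1$, Eq.~\eqref{fas} shows that $Q\to0$ as $\tau\to+\infty$. The limit $J(\mu)=J(\mu,+\infty)$ exists for ${\rm Re}\,\mu>3/2$ by Eq.~\eqref{sob}. Equation~\eqref{global} extends its existence, locally uniformly, to ${\rm Re}\,\mu>0$, and gives
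\begin{equation}
J(\mu+1)=e^{-i\pi/4}\sqrt{2\mu}\,J(\mu).\label{diff}
\end{equation}
One solution is $J_0(\mu)=2^{\mu/2}e^{-i\pi\mu/4}\sqrt{\Gamma(\mu)}$, with the root positive for $\mu>0$. Thus $J/J_0$ has period one.

To determine this periodic factor, let $2\le{\rm Re}\,\mu\le3$ and $y={\rm Im}\,\mu$, and split $g=\zeta g+(1-\zeta)g$. For $\tau\ge-2$, the integral \eqref{f} gives $|f_\mu|\le Ce^{-\pi y/4}(3+\tau)^{-2}$. The part $\zeta g$ therefore contributes $O(e^{-\pi y/4})$ to $J$.

For the other part, at fixed $\eta$, we rotate the $\xi$ contour to the real axis and exchange the integrals. The contribution becomes
\[
\int_0^\infty\xi^{\mu-1}e^{-i\xi^2/4}F_\eta(\xi)\,d\xi,\qquad
F_\eta(\xi)=\int e^{i(\tau+\xi)^2/2}\zeta(\eta\tau)[1-\zeta(\tau)]g(\tau)\,d\tau .
\]
By stationary phase at $\tau=-\xi$, the $F_\eta$ are symbols of order $1/2$, uniformly in $\eta$, and they converge locally with all derivatives. We may therefore take $\eta\to0$ inside the oscillatory integral. By Eq.~\eqref{past}, the limit satisfies
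\[
F(\xi)=2\sqrt\pi\,e^{i\pi/4}\xi^{1/2}+F_1\xi^{-3/2}+O(\xi^{-7/2}),\qquad\xi\to\infty,
\]
with some constant $F_1$. After the two powers are subtracted, the remaining integral converges absolutely at both ends and is bounded in the strip. The powers are integrated with
\[
\int_0^\infty\xi^{\lambda-1}e^{-i\xi^2/4}d\xi=2^{\lambda-1}e^{-i\pi\lambda/4}\Gamma(\lambda/2).
\]
Altogether, $J$ is analytic in a neighborhood of the strip, and for large $|y|$
\begin{equation}
J=\sqrt{2\pi}\,e^{i\pi/8}2^\mu e^{-i\pi\mu/4}\,\Gamma\!\left(\tfrac\mu2+\tfrac14\right)[1+O(|y|^{-1})]+O(1)+O(e^{-\pi y/4}).
\end{equation}

Stirling's formula gives $\Gamma(\frac\mu2+\frac14)\sim2^{(1-\mu)/2}\pi^{1/4}\sqrt{\Gamma(\mu)}$. It also gives $|J_0|\ge C^{-1}|y|^{3/4}$ as $y\to+\infty$ and $|J_0|\ge C^{-1}e^{-\pi|y|/2}$ as $y\to-\infty$. Hence $J/J_0\to2\pi^{3/4}e^{i\pi/8}$ as $y\to+\infty$, and $J/J_0=O(e^{3\pi|y|/4})$ as $y\to-\infty$. As a function of $e^{2\pi i\mu}$, the ratio is therefore entire and grows at most like the power $3/8$. By Liouville's theorem it is constant:
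\begin{equation}
J(\mu)=2\pi^{3/4}e^{i\pi/8}\,2^{\mu/2}e^{-i\pi\mu/4}\sqrt{\Gamma(\mu)} .\label{J}
\end{equation}

\subsection{The emitted wave}

Now take $\mu=-iq^2/2$ and average Eq.~\eqref{global} over $\kappa=\pm iq$:
\begin{equation}
qf_\mu\int_0^\infty Y\sin qx\,dx+f_{\mu+1}\int_0^\infty\bar Y\cos qx\,dx=iJ(\mu+1,\tau).
\end{equation}
As $\tau\to+\infty$, $f_{\mu+1}=O(1/\tau)$, so the second term drops out. Let $\hat Y(q,\tau)=\sqrt{2/\pi}\int_0^\infty Y\sin qx\,dx$. By Eqs.~\eqref{fas} and \eqref{J}, $e^{i\tau^2/2}\tau^{iq^2/2}\hat Y$ converges weakly in $L^2$ to
\begin{equation}
\mathcal M(q)=2\pi^{1/4}e^{-i\pi/8}\,\frac{q\;2^{-iq^2/4}\,e^{-3\pi q^2/8}}{\sqrt{\Gamma(1-iq^2/2)}} .\label{M}
\end{equation}
Using $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$, we find
\begin{equation}
|\mathcal M(q)|^2=\varrho(q)=4q\sqrt{p(1-p)},\qquad p=e^{-\pi q^2}.\label{rho}
\end{equation}
Here $p$ is the LZ probability of the bulk mode $q$. The total weight is $\int_0^\infty\varrho\,dq=\frac2\pi\int_0^1\sqrt{(1-p)/p}\,dp=1$. Since $\|\hat Y\|=1$ too, the convergence holds in norm. The constant in Eq.~\eqref{J} was fixed without imposing this normalization, so this is also a check on the calculation.

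To express the phase, let $\mathcal E=\sqrt{\tau^2+q^2}$, for which
\[
\int_0^\tau\mathcal E\,d\tau'=\frac{\tau^2}2+\frac{q^2}2\ln\frac{2\tau}q+\frac{q^2}4+O(q^4/\tau^2).
\]
The limit \eqref{M} then says that $\|\hat Y-\tilde w\|\to0$, where
\begin{equation}
\tilde w(q,\tau)=\sqrt{\varrho(q)}\,\exp\left[-i\int_0^\tau\mathcal E\,d\tau'-\frac i2\varphi_S(q)\right],\qquad
\varphi_S=\frac\pi4+\frac{q^2}2\left(\ln\frac{q^2}2-1\right)+\arg\Gamma\!\left(1-\frac{iq^2}2\right).\label{exact}
\end{equation}
The function $\varphi_S$, taken continuous in $q$, is the Stokes phase of the two-level problem \cite{shevchenko}.

A rate follows by Cook's method \cite{reed}. The pair
\[
\tilde A=\sqrt{2/\pi}\int_0^\infty{\rm Re}\,\tilde w\,\sin[qx+\arctan(q/\tau)]\,dq,\qquad
\tilde B=-\sqrt{2/\pi}\int_0^\infty{\rm Im}\,\tilde w\,\sin qx\,dq
\]
satisfies Eq.~\eqref{dirac}, except for the term in which $\partial_\tau$ acts on the arctangent. That term has norm $O(\tau^{-2})$. Since $(\tilde A,\tilde B)-\Psi\to0$, integrating back from $+\infty$ gives
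\begin{equation}
\|\hat Y-\tilde w\|=O(1/\tau).\label{rate}
\end{equation}

\section{Dynamics of Bound State}\label{s5}

\subsection{Quenches that keep the gap open}

Suppose $m(s)>0$ on the whole path. The gap at $\pi$ is allowed to close. We use the usual adiabatic expansion for discrete time \cite{dranov}. With primes denoting $\partial_s$, define
\begin{equation}
K=(1-U^\dagger+m|\chi\rangle\langle\chi|)^{-1},\qquad Z=K\chi',\qquad Z_2=K(Z'-\chi''/2).\label{K}
\end{equation}
The vector $\chi'$ is orthogonal to $\chi$. So is $Z'-\chi''/2$, because ${\rm Re}\,(1-e^{iE})^{-1}=1/2$ implies $\langle\chi|Z'\rangle=-\langle\chi'|Z\rangle=-\|\chi'\|^2/2$. On both vectors $K$ therefore inverts $1-U^\dagger$. By Taylor's formula, the trial state $\chi+Z/N+Z_2/N^2$ has residuals $O(N^{-3})$, and Eq.~\eqref{tele} gives
\[
\psi_N=\chi(1)+N^{-1}\left[Z(1)-U_N\cdots U_1Z(0)\right]+O(N^{-2}).
\]
The bracket is orthogonal to $\chi(1)$ up to $O(1/N)$.

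To find $\|Z\|$, note that $\chi'=G_+\gamma$ with $\gamma_n=-z'(n+1)z^n/(a_1\sqrt{1-z^2})$. Since $|1-e^{iE}|=2\sin(E/2)$, Eq.~\eqref{disp} gives $\|Z\|=\|\gamma\|/2$. Therefore, up to $O(1/N)$,
\begin{equation}
\big|\,\|Z(1)\|-\|Z(0)\|\,\big|\le N\sqrt{1-P_{\rm b}}\le\|Z(1)\|+\|Z(0)\|,\qquad
\|Z\|=\frac{|z'|\sqrt{1+z^2}}{2a_1(1-z^2)^2}.\label{res0}
\end{equation}

The finite-rate quench of Ref.~\cite{zhang} is of this type. It moves $\theta_1$ linearly between $3\pi/4$ and $\pi/8$ at $\theta_2=\pi/4$, and closes only the gap at $\pi$. The endpoint values of $\|Z\|$ are $0.219$ and $0.996$, so
\[
0.60<N^2(1-P_{\rm b})<1.48
\]
for large $N$. An exponential fit can thus describe only a limited range of $N$. The leading loss comes from starting and stopping the ramp, and the closing of the other gap does not enter Eq.~\eqref{res0}.

\subsection{Emission of the bound state}

Suppose now that $m>0$ on $[0,s_*)$, that $m'(s_*)<0$, and that $m<0$ on $(s_*,s]$. Define the quench rate and the momentum scale by
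\begin{equation}
v=|m'(s_*)|/N,\qquad h=\sqrt v/c(s_*),\qquad p_k=e^{-\pi k^2/h^2}.
\end{equation}
We show that at step $t=\lfloor Ns\rfloor$
\begin{equation}
w_t(k)=\sqrt{\rho(k)}\,\exp\left[-i\sum_{Ns_*<t'\le t}E_k(t'/N)-\frac i2\varphi_S(k/h)\right]+O(N^{-1/8}),\qquad
\rho(k)=\frac{4k}{h^2}\sqrt{p_k(1-p_k)},\label{res1}
\end{equation}
with the error measured in $L^2(0,\pi)$. The momentum distribution thus depends on the path only through $h$. Nothing is assumed about the gap at $\pi$.

Put $\epsilon=\sqrt v$, $\tau=\epsilon(t-Ns_*)$ and $T=\epsilon^{-1/4}$. We divide the quench at the steps nearest to $\tau=\pm T$, and apply Eq.~\eqref{tele} to each of the three parts.

\emph{Before the transition.} Equation~\eqref{chi} gives $\|\partial_s^j\chi\|\le Cm^{-j}$. The operator inverted in Eq.~\eqref{K} has a bounded derivative, so $\|K\|\le C/m$ and $\|K'\|\le C/m^2$. Hence $\|Z\|\le C/m^2$ and $\|Z'\|\le C/m^3$. The trial state $\chi+Z/N$ then has residuals $O(N^{-2}m^{-3})$. At $\tau=-T$ the mass is of order $\epsilon T$, so $\psi_t=\chi+O(T^{-2})$ there.

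\emph{Through the transition.} Extend $\Psi$ to $x<0$ with an extension operator that is bounded in the Sobolev norms up to order three. As in continuum limits of walks without a boundary \cite{arrighi}, we take the sampled solution as the trial state,
\begin{equation}
\phi_t(n)=\sqrt h\,\Psi\big(\tau,h(n+n_0)\big),\qquad n_0=b_0(s_*).
\end{equation}
The sample of any function $F$ has norm at most $C(\|F\|+h\|\partial_xF\|)$.

At $\tau=-T$, Eq.~\eqref{series} shows that $\phi_t$ is within $O(T^{-2}+\epsilon T)$ of the normalized geometric sequence with ratio $e^{-hT}$. Also $1-z=hT[1+O(\epsilon T)]$. By Eq.~\eqref{sudden}, $\phi_t$ therefore matches $\chi$ to the same accuracy.

On the full line, $S\to e^{-ik}$ in Eq.~\eqref{U} gives
\[
U=1+\begin{pmatrix}0&m-2ia_1k\\-m-2ia_1k&0\end{pmatrix}+O(m^2+k^2).
\]
For $|\tau|\le T$ we have $m=-\epsilon\tau+O(\epsilon^2T^2)$ and $2a_1=c(s_*)+O(\epsilon T)$. With $ik\to h\partial_x$, the first-order term is $\epsilon$ times the generator of Eq.~\eqref{dirac}. Taylor's formula and Eq.~\eqref{sob} bound the residual by $C\epsilon^2T^2$.

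The half-line operator differs from the full-line one only by the absence of the column $n=-1$ of $G$. This adds a residual of at most twice the modulus of
\[
a_0\phi_+(-1)-a_1\phi_+(0)+b_0\phi_-(-1)+b_1\phi_-(0).
\]
Expand this expression about $x=0$. The zeroth-order term in $B$ vanishes by the boundary condition. The term in $\partial_xB$ vanishes to leading order by the choice of $n_0$, since $b_0+b_1=1$ at $s_*$. The terms in $A$ give $\frac12\epsilon\sqrt h\,(\tau-\partial_x)A=\frac12\epsilon\sqrt h\,\partial_\tau B$, which is zero at $x=0$. What remains is $O(\sqrt h\,\epsilon^2T^{5/2})$, which is smaller than the bulk residual. The $O(T/\epsilon)$ steps therefore accumulate an error $O(\epsilon T^3)$.

\emph{After the transition.} By Eq.~\eqref{rate}, at $\tau=T$ the combination $\phi_+-i\phi_-$ equals, up to $O(1/T)$, a superposition of the waves $\sqrt{2/\pi}\sin k(n+n_0)$ with amplitude
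\[
w(k)=h^{-1/2}\tilde w(k/h,T).
\]
We drop the exponentially small part with $k>\pi/2$ and note that $\|kw\|=O(\epsilon)$. For $m<0$ and $k\le\pi/2$, Eq.~\eqref{waves} gives
\begin{equation}
|\delta_\pm|\le Ck/|m|,\qquad|\partial_s\delta_\pm|\le Ck/m^2 .\label{shift}
\end{equation}
By Plancherel's theorem, changing the phase shifts of the waves by $\Delta(k)$ changes the state by at most $C\|w\Delta\|$. Replacing the sine waves by $e_k^\pm$ thus costs $O(\epsilon/|m|)=O(1/T)$.

From here on we use the trial state $\int({\rm Re}\,w\;e_k^+-{\rm Im}\,w\;e_k^-)\,dk$, with the instantaneous $e_k^\pm$, and multiply $w$ by $e^{-iE_k}$ at each step. The only residual comes from the change of $\delta_\pm$. By Eq.~\eqref{shift} it is at most $C\epsilon/(Nm^2)$, and its sum over all remaining steps is $O(1/T)$.

Finally, with $q=k/h$, Eq.~\eqref{disp} gives $E_k=\epsilon\mathcal E+O(\epsilon^2\mathcal E^2)$ for $0\le\tau\le T$. We may therefore replace $\int_0^T\mathcal E\,d\tau$ by the sum of the $E_k$, at a cost $O(\epsilon T^3)$ in norm. The total error is $O(T^{-1}+\epsilon T^3)=O(N^{-1/8})$, which proves Eq.~\eqref{res1}.

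A second form of the result is useful. For $\tau>T$, expand
\[
E_k=|m|+\frac{c^2k^2}{2\sin|m|}+O(k^4/|m|^3).
\]
The error terms sum to $O(q^4/T^2)$. The coefficient of $k^2/2$ obeys $h^2c^2/\sin|m|=(t-Ns_*)^{-1}+O(1/N)$, so its sum is a logarithm. Combining this with the phase $T^2/2+(q^2/2)\ln T$ reached at $\tau=T$, we obtain
\begin{equation}
w_t(k)=h^{-1/2}\mathcal M(k/h)\,e^{-i\Phi_t-i\ell_tk^2/2h^2}+O(N^{-1/8}),\qquad
\Phi_t=\sum_{Ns_*<t'\le t}|m(t'/N)|,\label{second}
\end{equation}
where $\ell_t=\frac12\ln N+O(1)$ does not depend on $k$.

This form shows how the law appears in the phonon statistics. At fixed $s>s_*$ we may replace $e_k^\pm$ by $u_k$, with an error $O(\epsilon)$. Equation~\eqref{second} then describes a free particle at position $x=h(n+1)$, with momentum amplitude $\mathcal M$, after a time $\ell_t$. For such a particle $x/\ell_t$ converges in distribution to the momentum \cite{reed}. Hence
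\begin{equation}
\lim_{N\to\infty}{\rm Prob}\left(n>\frac{q\ln N}{2h}\right)=\int_q^\infty\varrho\,dq'=\frac2\pi\left[\arcsin\sqrt p+\sqrt{p(1-p)}\right],\qquad p=e^{-\pi q^2}.
\end{equation}
The emitted wave occupies only of order $\sqrt N\ln N$ Fock states during the quench.

\subsection{Recapture of the bound state}

Suppose that $m$ has exactly two zeros $s_1<s_2$, both simple and in the interior of the path. The initial and final phases then both support the $0$-energy state. Let $h_j$ and $\rho_j$ refer to the crossing $s_j$, and let $t$ be a step midway between the two.

Chiral symmetry gives $U^\dagger=\sigma_xU\sigma_x$, and $\sigma_x\chi=\chi$. The survival amplitude is therefore
\[
\langle\chi(1)|\psi_N\rangle=\big\langle\sigma_xU_{t+1}\cdots U_N\chi(1)\,\big|\,U_t\cdots U_1\chi(0)\big\rangle .
\]
Equation~\eqref{res1} applies to the ket. It also applies to the reversed quench in the bra, where the offset of one step costs $O(1/N)$. The operator $\sigma_x$ conjugates $w$, so the amplitude is ${\rm Re}\int w^{(1)}w^{(2)}dk+O(N^{-1/8})$. Explicitly,
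\begin{equation}
\langle\chi(1)|\psi_N\rangle=\int_0^\pi\sqrt{\rho_1\rho_2}\,\cos\left[\sum_{Ns_1<t'<Ns_2}E_k(t'/N)+\frac{\varphi_S(k/h_1)+\varphi_S(k/h_2)}2\right]dk+O(N^{-1/8}).\label{integral}
\end{equation}

To evaluate this at large $N$, we use Eq.~\eqref{second} for both factors. The $k$-independent phases add up to $\Phi+O(1/N)$, where
\[
\Phi=N\int_{s_1}^{s_2}|m(s)|\,ds .
\]
The quadratic phases add up to $\lambda k^2$, with
\[
h_1h_2\lambda=\frac{\ln N}{2r}+O(1),\qquad r=\frac{2h_1h_2}{h_1^2+h_2^2}.
\]
By Eq.~\eqref{M}, $\mathcal M(q)/q$ is a smooth, rapidly decaying function of $q^2$, equal to $2\pi^{1/4}e^{-i\pi/8}$ at $q=0$. Stationary phase at $k=0$ uses $\int_0^\infty k^2e^{-i\lambda k^2}dk=\frac14\sqrt\pi\,e^{-3i\pi/4}\lambda^{-3/2}$, and gives the amplitude
\[
-\pi(h_1h_2\lambda)^{-3/2}\cos\Phi+O\big((\ln N)^{-5/2}\big).
\]
Squaring,
\begin{equation}
P_{\rm b}=\frac{8\pi^2r^3\cos^2\Phi}{(\ln N)^3}+O\big((\ln N)^{-4}\big).\label{res2}
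\end{equation}
The factor $r$ equals one when $h_1=h_2$, for example on a path that is retraced.

The slow decay has a simple origin. The emitted wave moves with velocity proportional to $k/|m|$, so the growing mass slows it down. When the gap closes again, it has traveled only of order $\ln N$ times its initial size. The factor $\cos^2\Phi$ is the interference between the parts emitted into the two bands. Because the corrections to Eq.~\eqref{res2} are of relative order $1/\ln N$, Eq.~\eqref{integral} is the more accurate formula at finite $N$.

Equations~\eqref{res0} and \eqref{res2} can describe two paths with the same endpoints, and $P_{\rm b}$ then tends to one on the first and to zero on the second. The initial and final phases alone do not decide the outcome of a slow quench.

\section{Conclusion}\label{s6}

We have solved the LZ problem of a topological boundary mode and proved that the solution controls slow quenches of the split-step QW. When its gap closes, the bound state is emitted with the density $4q\sqrt{p(1-p)}$ and half the Stokes phase. A second closing recaptures it with a probability of order $(\ln N)^{-3}$, whose coefficient and oscillation are explicit. Without a closing, the loss is $O(N^{-2})$. Each prediction can be tested through the phonon populations and $\sigma_x$.

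The results are analytical and assume ideal unitary steps. The error exponent $1/8$ is not expected to be optimal, and its constant has not been evaluated. Equation~\eqref{dirac} is also the scaling limit of the Su-Schrieffer-Heeger and Kitaev chains, so we expect the same laws there, but the lattice estimates have been proved here only for the walk. Tangential crossings, and edge states that stay localized at the transition \cite{bermudez1}, are not covered.

\end{document}
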